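\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\fil}{fil}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Stable classification of wild Galois covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-group. We study the connected components of the space of $G$-covers of the projective line in characteristic $p$. After adding branch points, the Artin character is their only invariant up to $p$-power torsion. There is no torsion if $G$ is abelian and $p$ is odd, but there is some for the quaternion group.
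\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group. Over the complex numbers, the connected components of the spaces of $G$-covers of curves are the topological types of $G$-actions on surfaces. They were classified by Nielsen \cite{Ni} for cyclic groups and by Edmonds \cite{Ed} for abelian groups. For a general group the answer is known after stabilization. By the theorem of Conway and Parker (see \cite{FV,Wo}), covers of the line with enough branch points of each type are classified by their local monodromy and one homological invariant. There are similar results when one adds handles \cite{DT,CLP}.

From now on $k$ is an algebraically closed field of characteristic $p>0$ and $G$ is a $p$-group. There is then no topological model. Branch points can split and collide in a family of smooth curves \cite{BM}, so neither their number nor their inertia groups are constant on a component. For $G=\ZZ/p\ZZ$, Pries and Zhu \cite{PZ} found the irreducible components of the space of covers of given genus and asked how its strata fit together. Dang \cite{Da} proved that this space is connected when the genus is large. Dang and Hippold \cite{DH} found the irreducible components for all cyclic $p$-groups. We know of no classification of the connected components, stable or otherwise, for noncyclic $p$-groups. This is the problem considered here.

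\begin{df}
A \emph{$G$-cover} is the smooth completion $Y\to\PP^1$ of a $G$-torsor over a dense open subset of $\PP^1_k$. It need not be connected. A \emph{smooth family} is a finite $G$-invariant morphism $\cY\to\PP^1_S$ whose fibers are $G$-covers, where $S$ is a smooth connected curve and $\cY$ is smooth over $S$. Two covers are \emph{deformation equivalent} if they are joined by a chain of smooth families.

A \emph{germ} is a $G$-torsor over $k((x))$, up to isomorphism and change of coordinate. A \emph{ramification datum} is a finite formal sum of germs, the trivial germ being counted as zero. The datum $R(Y)$ of a cover is the sum of its germs at the branch points. Two data $R$ and $R'$ are \emph{stably equivalent} if there is a datum $\Delta$ such that the covers with datum $R+\Delta$ or $R'+\Delta$ are all deformation equivalent.
\end{df}

Every datum comes from a cover \cite{Ha}. The obvious invariant of a cover is its \emph{Artin character}. It records the degree of the fixed divisor $Y^\sigma$ for every $\sigma\ne1$, or equivalently the Euler characteristics of all the quotients $Y/H$. It is natural to ask whether there is any other invariant.

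Our main result, Theorem \ref{main}, answers this for every $p$-group up to bounded torsion. There is a power $N$ of $p$, depending only on $G$, such that $R$ and $R'$ have the same Artin character if and only if $NR$ and $NR'$ are stably equivalent. If $p$ is odd and $G$ is abelian, one can take $N=1$. If moreover $G$ is elementary abelian, no stabilization is needed once the Artin character is large (Theorem \ref{unstable}). This extends Dang's theorem from $\ZZ/p\ZZ$ to $(\ZZ/p\ZZ)^r$, though without his explicit bound. The factor $N$ cannot be dropped in general, because the quaternion group has a further invariant (Proposition \ref{quaternion}). We do not determine the torsion in the remaining cases, nor the components for small Artin characters.

The proof has two main steps. If the last ramification break of a germ is an integer prime to $p$, it can be changed by twisting with a central Artin--Schreier character, and this allows an induction on $|G|$. The families used here extend the splitting of branch points in \cite{PZ} and \cite{Po} to nonabelian groups. In general the last break is not an integer. We then pull back by a family of polynomials with constant derivative, which makes $|G|$ copies of the germ collide with a germ of the first kind.

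The notation is collected at the end of this introduction. Section \ref{sec:patch} reduces the problem to the computation of a group $\Omega(G)$. Sections \ref{sec:twist} and \ref{sec:pull} contain the two steps just described, and Section \ref{sec:stable} proves the main theorem. Section \ref{sec:elem} treats elementary abelian groups and Section \ref{sec:torsion} the quaternion group.

\begin{notation}
Varieties are reduced and their points are closed points. Let $K=k((x))$, with valuation $v$, absolute Galois group $\Gamma$ and upper ramification groups $\Gamma^s$. We regard a germ as a homomorphism $\rho:\Gamma\to G$. Its \emph{inertia group} is $I=\rho(\Gamma)=\rho(\Gamma^1)$. The \emph{break} of a nontrivial germ or representation is the largest $s$ for which it is nontrivial on $\Gamma^s$.

A nontrivial irreducible complex representation $W$ of $I$ has break $s\ge1$, and $s\dim W\in\ZZ$ \cite[Ch.~VI]{Se}. Its \emph{conductor} is $(s+1)\dim W$. For a representation $V$ of $G$, let $a_\rho(V)$ be the sum of the conductors of the nontrivial irreducible constituents of $V|_I$. The Artin character $a_R$ of a datum is defined by additivity, and $a_Y=a_{R(Y)}$. By \cite[Ch.~VI, \S4]{Se},
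\[
a_Y(\reg)=2|G|-2\chi(\cO_Y),\qquad
\sum_{V\text{ irreducible}}a_Y(V)\operatorname{tr}(\sigma|V)=-\deg Y^\sigma\quad(\sigma\ne1).
\]
In particular $a_Y$ is constant in smooth families.

We compute breaks of characters through $\Hom(\Gamma,\ZZ/p^n\ZZ)=W_n(K)/(F-1)$. For $N\ge0$, let $\fil_N$ be the group of $w=(w_0,\dots,w_{n-1})$ with $p^{n-1-i}v(w_i)\ge-N$ for all $i$. Put $\delta w=\sum w_i^{p^{n-1-i}-1}dw_i$, so that $\delta w=dw$ when $n=1$. We use the following facts from \cite{Br} and \cite[\S3]{Ka}. The break of a character is the least $N$ for which it has a representative in $\fil_N$. The map $\delta$ is additive and $\delta F=0$. For $w\in\fil_N$ with $N\geq1$, the form $\delta w$ has a pole of order at most $N+1$. The order is smaller if and only if the break of $w$ is less than $N$, and this holds if and only if $w\in\fil_{N-1}+F\fil_{\lfloor N/p\rfloor}$.
\end{notation}

\begin{lm}\label{witt}
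Let $w\in\fil_N$ and let $M\ge N/p$ be an integer. If $\delta w$ has a pole of order at most $M+1$, then the break of $w$ is at most $M$. If the order is exactly $M+1$ and $M>N/p$, then the break is $M$.
\end{lm}

\begin{proof}
If $N>M$, write $w=w'+Fw''$ as above and replace $w$ by $w'+w''\in\fil_{N-1}$. This keeps the character and changes $\delta w$ by a form with a pole of order at most $N/p+1$. Repeat until $w\in\fil_M$. If $M>N/p$, the coefficient of $x^{-M-1}dx$ has not changed.
\end{proof}

\section{Families and patching results}\label{sec:patch}

By a \emph{family} over a variety $S$ we mean a $G$-torsor on the complement in $\PP^1_S$ of a closed subset that is finite over $S$. Each $s\in S$ gives a $G$-cover $Y_s$. The next lemma is a form of the different criterion for good reduction; compare \cite{GM} and the lemma on fibers of constant genus in \cite[\S3]{Ku}.

\begin{lm}\label{genus}
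Consider a family over a connected variety $S$. If $a_{Y_s}$ is constant, then the $Y_s$ are deformation equivalent. If $S$ is a smooth curve, then in any case $a_{Y_s}(\reg)$ takes its maximum value at all but finitely many $s$.
\end{lm}

\begin{proof}
We may assume that $S$ is a smooth curve. Let $\cY$ be the normalization of $\PP^1_S$ in the torsor. After replacing $S$ by a finite cover, possibly inseparable, the generic fiber of $\cY$ is smooth. The fibers $\cY_s$ have no embedded points, as $\cY$ is normal, and each of their components meets the torsor. So $\cY_s$ is reduced, with normalization $Y_s$. By flatness $\chi(\cO_{\cY_s})$ is constant. Now $\chi(\cO_{Y_s})\ge\chi(\cO_{\cY_s})$, with equality exactly when $\cY_s$ is smooth, which is the case for almost all $s$. Both assertions follow.
\end{proof}

\begin{rmk}\label{upper}
Most of our families are over the $t$-line, and we discard finitely many nonzero values of $t$ without comment. If $a_{Y_t}(V)\le a_{Y_0}(V)$ for general $t$ and all $V$, then equality holds by Lemma \ref{genus}. So upper bounds for the conductors of $Y_t$ are enough.
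\end{rmk}

We need Harbater's local-to-global principle \cite{Ha} with parameters. Let $S=\spec A$ be an affine variety and let $h_1,\dots,h_r\in A[x]$, $r\geq1$, be nonconstant, monic and pairwise comaximal. Let $\hat A_i$ be the $h_i$-adic completion of $A[x]$, and let $T_i$ be a $G$-torsor over $\hat A_i[1/h_i]$. A \emph{patch} is a $G$-torsor $T$ on $U=\PP^1_S\setminus\{h_1\cdots h_r=0\}$, with a trivialization along $\infty$ and isomorphisms $\theta_i:T\cong T_i$ over $\hat A_i[1/h_i]$. Patches over an affine $S$-variety are defined by base change. They have no nontrivial automorphisms.

\begin{lm}\label{patch}
Patches exist \'etale locally on $S$. If every $h_i$ has degree one, then they are classified by a finite \'etale $S$-scheme of degree $|G|^r$.
\end{lm}

\begin{proof}
Let $Z\subset G$ be central of order $p$. By induction we may assume that a patch for $G/Z$ is given over $S$, and we study its lifts. As $U$ is affine, $H^2(U,Z)=0$, so its torsor lifts to a $G$-torsor $T$. After twisting $T$ by a $Z$-torsor on $S$, the trivialization at $\infty$ lifts as well.

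The lifts of the $i$-th local isomorphism form a $Z$-torsor $y^p-y=f_i$ over $\hat A_i[1/h_i]$. The element $f_i$ is the sum of an element of $\hat A_i$ and a polar part, which is a function on $U$ vanishing at $\infty$. Twisting $T$ by an Artin--Schreier torsor on $U$, we remove all the polar parts. The $i$-th torsor then extends to $\hat A_i$, so it corresponds to a $Z$-torsor $N_i$ over $A[x]/(h_i)$. This algebra is finite over $A$, so $N_i$ is trivial \'etale locally on $S$. This proves the first assertion.

Suppose $h_i=x-x_i$, and let $A'$ be a reduced $A$-algebra of finite type. A solution in $A'((h_i))$ of $y^p-y=c\in A'$ lies in $A'$. So the choices of $\theta_i$ over $A'$ are the points of $N_i(A')$. Any other lift that admits the $\theta_i$ is a twist of $T$ by a function whose polar parts all have the form $g^p-g$. Such a twist comes from $A'$, and the trivialization at $\infty$ trivializes it. Hence the lifts are classified by $N_1\times_S\dots\times_SN_r$.
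\end{proof}

Take $S=\spec k$ and $h_1=x$. The group $G$ acts freely on the $|G|$ patches by changing the trivialization at $\infty$. So a torsor $\rho$ over $K$ extends uniquely to a cover branched at most at $0$. We denote this cover by $H_\rho$.

\begin{pro}\label{samedatum}
Let $Y$ and $Y'$ be covers with $R(Y)=R(Y')$. If $G$ is abelian, or if one of the germs has inertia group $G$, then $Y$ and $Y'$ are deformation equivalent.
\end{pro}

\begin{proof}
We may assume that there are $r\ge1$ branch points. As $\mathrm{PGL}_2$ is connected, we may also assume that $\infty$ is not among them. Use the coordinate $u=x-x_i$ at a branch point $x_i$. The local torsors $\rho_i$ of $Y$ and $\rho_i'$ of $Y'$ differ by coordinate changes $\alpha_i$. Pull back $\rho_i$ by $(1-t)u+t\alpha_i(u)$, over the open set of the $t$-line where the linear terms are invertible. By Lemmas \ref{patch} and \ref{genus}, $Y$ is deformation equivalent to a cover with local torsors $\rho'_i$. So we may assume $\rho_i=\rho_i'$.

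Let $S$ be the variety of tuples $(x_1,\dots,x_r,\epsilon_1,\dots,\epsilon_r)$ with the $x_i$ distinct and $\epsilon_1=1$. View $H_{\rho_i}$ as a torsor over $k[1/u]$, and let $T_i$ be its pullback by $1/u\mapsto\epsilon_i/(x-x_i)$. Let $\cP\to S$ be the scheme of patches. Each connected component of $\cP$ is irreducible and surjects onto $S$. Where all $\epsilon_i$ are nonzero the covers have datum $R(Y)$, so those on one component are deformation equivalent. Both $Y$ and $Y'$ occur among these covers.

If $G$ is abelian, two covers with the same local torsors at the same points differ by an \'etale cover of $\PP^1$, so they are isomorphic. Then $Y$ and $Y'$ occur on every component.

Now let $\rho_1$ have inertia group $G$, so that $H_{\rho_1}$ is connected. Over the locus $x_1=\epsilon_2=\dots=\epsilon_r=0$ the torsors $T_2,\dots,T_r$ are trivial. A patch there consists of $H_{\rho_1}$ together with points above $\infty,x_2,\dots,x_r$. For a fixed point above $\infty$, these patches are parametrized by an open subset of the irreducible variety $H_{\rho_1}^{r-1}$. Every component of $\cP$ contains such a patch. So changing the trivialization at $\infty$ permutes the components transitively. It does not change the underlying cover, and the result follows.
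\end{proof}

Let $M(G)$ be the commutative monoid of ramification data modulo the relations $R(Y)=R(Y')$ for deformation equivalent covers $Y,Y'$. Let $\Omega(G)$ be its group completion. We write $[R]$ for the class of $R$ in either. The Artin character defines a homomorphism $a$ on $\Omega(G)$. By Lemma \ref{genus}, a homomorphism $G\to G'$ induces a map $\Omega(G)\to\Omega(G')$.

\begin{pro}\label{omega}
Two data are stably equivalent if and only if they have the same class in $\Omega(G)$. If $G$ is abelian, two covers are deformation equivalent if and only if they have the same class in $M(G)$.
\end{pro}

\begin{proof}
Let $\Delta$ be a datum. If $G$ is not abelian, assume that $\Delta$ contains a germ with inertia group $G$. Such germs exist, since the maximal pro-$p$ quotient of $\Gamma$ is free of infinite rank. Given a smooth family over $S$, Proposition \ref{samedatum} attaches one deformation class to each datum $R(Y_s)+\Delta$. It suffices to show that this class is locally constant in $s$.

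Locally on $S$, and in a suitable coordinate, the branch locus lies in the zero set of a monic polynomial $h_1$. Place the germs of $\Delta$ at constant points away from it. Lemma \ref{patch} gives, \'etale locally, a family with data $R(Y_s)+\Delta$. Now apply Lemma \ref{genus}.
\end{proof}

\section{Twisting by a central subgroup}\label{sec:twist}

Let $Z\subset G$ be central of order $p$, and identify it with $\ZZ/p\ZZ$. We write $\rho\cdot f$ for the twist of a germ or cover $\rho$ by the $Z$-torsor $y^p-y=f$.

\begin{df}
A germ $\rho$ is \emph{$Z$-dominant} if its break $s$ is an integer prime to $p$ and $Z\subset\rho(\Gamma^s)$. We then call $s+1$ its conductor. Let $\Omega_Z\subset\Omega(G)$ be the subgroup generated by the $Z$-dominant germs, and let $\Omega_Z^0\subset\Omega_Z$ be the image of $\Omega(Z)$.
\end{df}

For such a germ, $a_\rho(V)=(s+1)\dim V$ whenever $V$ is irreducible and nontrivial on $Z$. The other values of $a_\rho$ depend only on the image of $\rho$ modulo $Z$. If $\rho$ is any germ and the break of $f$ exceeds that of $\rho$, then $\rho\cdot f$ is $Z$-dominant and has the same break as $f$.

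\begin{lm}\label{twist}
Let $\rho$ and $\rho'$ be $Z$-dominant germs with the same image modulo $Z$. Then $[\rho]-[\rho']\in\Omega_Z^0$. If they have the same break, then $[\rho]=[\rho']$.
\end{lm}

\begin{proof}
We may assume that $\rho'=\rho\cdot f$ with $f\in k[1/x]$. Let $s$ be the break of $\rho$, and let $g=cx^{-s}+\cdots$ have a pole of order at most $s$. The restriction to $\Gamma^s$ of the character of $g$ determines $c$ and depends only on $c$. For all but finitely many $c$ it is therefore nontrivial on $\Gamma^s\cap\ker\rho$, and then $\rho\cdot g$ is $Z$-dominant of break $s$.

If $\rho'$ has break $s$, we can take $f$ of degree at most $s$. The family $H_\rho\cdot tf$ then has constant Artin character on an open set containing $0$ and $1$. This proves the second assertion.

For $N>s$ prime to $p$, it follows that the twists of $\rho$ by functions of break $N$ all have the same class $\tau_N$. Let $n$ be large and let $m\ge1$ be prime to $p$. Consider the families
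\[
H_\rho\cdot x^{-s}(x-t)^{-pn},\qquad H_\rho\cdot x^{-pn}(x-t)^{-m}.
\]
They are constant modulo $Z$. For general $t$ their germs at $0$ and $t$ are $Z$-dominant, and the germ at $t$ has inertia group $Z$. By Lemma \ref{witt} the conductors are $s+1$ and $pn$ in the first family, and $pn$ and $m+1$ in the second. For $t=0$ each family has one germ, which is $Z$-dominant with the sum of these conductors. So the Artin characters are constant. Modulo $\Omega_Z^0$ we obtain
\[
[\rho]\equiv\tau_{s+pn},\qquad \tau_{pn-1}\equiv\tau_{pn+m}.
\]
Hence $[\rho]\equiv\tau_N$ for all large $N$ prime to $p$. For large $N$, the germs $\rho$ and $\rho'$ have the same $\tau_N$.
\end{proof}

\begin{pro}\label{central}
Reduction modulo $Z$ gives an isomorphism $\Omega_Z/\Omega_Z^0\cong\Omega(G/Z)$.
\end{pro}

\begin{proof}
A germ $\bar\rho$ for $G/Z$ lifts to $G$, and a twist of the lift is $Z$-dominant. By Lemma \ref{twist} its class $L(\bar\rho)\in\Omega_Z/\Omega_Z^0$ depends only on $\bar\rho$. If $L$ respects the relations of $\Omega(G/Z)$, it is the required inverse.

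Take a smooth family of $G/Z$-covers $\bar Y_s$. Locally on the base, and in a suitable coordinate, it is a torsor away from the zeros of a nonconstant monic polynomial $h$. This open set is affine, so the torsor lifts to $G$. The breaks of the fibers of the lift are bounded, by Lemma \ref{genus}. Twist the lift by $x/h^{pn}$ with $n$ large. At a root of $h_s$ of multiplicity $e$, this function has break $pne-1$. So the germs of the new family at the roots of $h_s$ are $Z$-dominant, and their conductors add up to $pn\deg h$. The new family thus has constant Artin character. By Lemma \ref{genus}, $L(R(\bar Y_s))$ is locally constant in $s$.
\end{proof}

\section{Pulling back by polynomials}\label{sec:pull}

We now relate arbitrary germs to dominant ones.

\begin{pro}\label{pull}
Let $\rho$ be a nontrivial germ of break $s$, and let $Z\subset\rho(\Gamma^s)$ be central in $G$ of order $p$. Then $|G|\,[\rho]\in\Omega_Z$.
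\end{pro}

\begin{proof}
Put $q=|G|$ and choose a power $Q>q+2$ of $p$. Let $Y_t$ be the pullback of $H_\rho$ by
\[
\phi_t(x)=x^Q(x^{q+1}+x^q-t).
\]
We have $\phi_t'=x^{Q+q}$ for every $t$. So the nonzero roots of $\phi_t$ are simple, and $Y_t$ has the germ $\rho$ at each of them. There are $q+1$ such roots if $t\ne0$ and one if $t=0$. At the origin, the extension $K'=k((x))$ of $K_0=k((\phi_t))$ has different exponent $d=Q+q$. Its degree is $e=Q$ if $t\ne0$, and $e=Q+q$ if $t=0$.

We claim that every conjugate $x+z\ne x$ of $x$ over $K_0$ has $v(z)\le2$. Expanding $\phi_t(x+z)=\phi_t(x)$ gives
\[
x^{Q+q}+\sum_{j\ge2}c_j(x)z^{j-1}=0,
\]
where $c_j\in k[x]$, and $v(c_j)\ge Q+q-j$ for $j<Q$. Suppose $v(z)>2$. The terms of the sum with $j<Q$ have valuation greater than $Q+q+j-2\geq Q+q$. The others have valuation greater than $2(Q-1)>Q+q$. This is a contradiction.

We use ramification theory for separable extensions \cite[Appendix]{De}. The Herbrand function $\varphi$ of $K'/K_0$ is given by
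\[
\varphi(u)+1=\frac1e\sum_{x'}\min\{u+1,\,v(x'-x)\},
\]
where $x'$ runs over all conjugates of $x$. Once $u+1$ exceeds every $v(x'-x)$ with $x'\ne x$, one has $\varphi(u)+1=(u+1+d)/e$ and $\Gamma_{K_0}^{\varphi(u)}=\Gamma_{K'}^u$. By the claim this applies for $u>1$, and $\varphi(1)+1=(d+2)/e<2$. Therefore
\[
\Gamma_{K_0}^{b}=\Gamma_{K'}^{e(b+1)-d-1}\qquad\text{for all }b\ge1.
\]

All breaks of representations of the inertia group $I$ of $\rho$ are at least $1$. So the germ $\rho_t$ of $Y_t$ at the origin has inertia group $I$, and
\[
a_{\rho_t}(V)=e\,a_\rho(V)-d\codim V^I.
\]
It follows that $a_{Y_t}(V)=(Q+q+1)a_\rho(V)-d\codim V^I$ for every $t$. Lemma \ref{genus} gives
\[
[\rho_1]+(q+1)[\rho]=[\rho_0]+[\rho].
\]
The break of $\rho_t$ is $e(s+1)-d-1$, and its last ramification group is $\rho(\Gamma^s)$. The dimension of an irreducible representation of $I$ divides $q/p$, so $qs\in p\ZZ$. As $q$ divides $e$ and $d$, the break of $\rho_t$ is an integer congruent to $-1$ modulo $p$. Hence $\rho_0$ and $\rho_1$ are $Z$-dominant.
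\end{proof}

For abelian groups in odd characteristic the factor $|G|$ is not needed.

\begin{pro}\label{untie}
If $p$ is odd and $G$ is abelian, then $\Omega(G)=\sum_Z\Omega_Z$.
\end{pro}

\begin{proof}
The break $s$ of a nontrivial germ $\rho$ is an integer. If $p\nmid s$, then $\rho$ is $Z$-dominant for some $Z$. So assume $p\mid s$, and put $A=\rho(\Gamma^s)$, an elementary abelian group.

Let $p^n$ be the exponent of $G$. For $\psi:G\to\ZZ/p^n\ZZ$, let $s_\psi$ be the break of $\psi\rho$. Represent $\psi\rho$ by a Witt vector $w_\psi\in\fil_{s_\psi}$ with entries in $k[1/x]$, and let $\gamma(\psi)$ be the coefficient of $x^{-s-1}dx$ in $\delta w_\psi$. The map $\gamma$ is additive, and it vanishes exactly on the characters that are trivial on $A$. So for every rational function $f$ there is an $A$-cover whose image under each $\psi$ is given by $(0,\dots,0,\gamma(\psi)f)$.

Let $Y_t$ be the pullback of $H_\rho$ by $\phi=x(x-t)^p$, and note that $d\phi/\phi=dx/x$. Suppose $\psi\rho$ is nontrivial. For $t\ne0$, the character $\psi$ has break $s_\psi$ at $0$, and break $ps_\psi-1$ at $t$ by Lemma \ref{witt}. For $t=0$ it has break $(p+1)s_\psi$. So $a_{Y_t}$ is constant.

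Let $Y_t'$ be the twist of $Y_t$ by the $A$-cover attached to $f=t\,x^{-1}\phi^{-s}$. Then $Y_0'=Y_0$, and only the characters with $\gamma(\psi)\ne0$ are affected. For $t\neq0$ such a character has break $s+1$ at $0$. At $x=t$ its Witt vector lies in $\fil_{ps}$. As $\phi^{-s}$ is a $p$-th power, the image of this vector under $\delta$ is
\[
\gamma(\psi)\,\phi^{-s}\,\frac{x-t}{x^2}\,dx+O(\phi^{1-s})\,dx.
\]
This has a pole of order $ps-1$, so the break at $t$ is $ps-2$. Thus $a_{Y'_t}$ is constant too, and $[R(Y_1)]=[R(Y_1')]$. One of the four germs in this relation is $\rho$. The other three have breaks $ps-1$, $s+1$ and $ps-2$, which are prime to $p$.
\end{proof}

\section{The stable classification}\label{sec:stable}

The following functions supply the remaining relations.

\begin{ex}\label{primitive}
Let $h$ be a nonconstant monic polynomial. Let $P\ne0$ have degree at most $p$ and no term in $x^{p-1}$, and let $\tilde P$ be its termwise primitive. The function $f(P,h)=\tilde P/h^{4p}$ is additive in $P$ and regular at $\infty$, and $df=P\,dx/h^{4p}$. Consider a root of $h$ of multiplicity $e$ at which $P$ vanishes to order $j$. By Lemma \ref{witt}, the conductor of $y^p-y=f(P,h)$ there is $4pe-j$.
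\end{ex}

Let $\Lambda=\ZZ$ if $p$ is odd, and $\Lambda=\ZZ[1/2]$ if $p=2$. For abelian $G$, let $\Phi(G)$ be the module of $\Lambda$-valued functions on the characters of $G$ that vanish at the trivial character and depend only on the kernel. For a proper subgroup $H$ with $G/H$ cyclic, let $\mathbf 1_H$ be the indicator function of the characters with kernel $H$. These functions form a basis of $\Phi(G)$.

\begin{pro}\label{abelian}
The group $\Omega(\ZZ/p\ZZ)$ is cyclic. For abelian $G$, the map $a:\Omega(G)\otimes\Lambda\to\Phi(G)$ is an isomorphism.
\end{pro}

\begin{proof}
We begin with $G=\ZZ/p\ZZ$, a case that also follows from \cite{Da}. By Lemma \ref{twist}, the class of a germ depends only on its conductor $c\not\equiv1\pmod p$. Call it $[c]$. The family $y^p-y=x^{1-c}(x-t)^{-p}$ gives $[c]+[p]=[c+p]$, by Remark \ref{upper}. If $p=2$, then $[2]$ is a generator and we are done.

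Let $p$ be odd. Put $v_j=[pn-j]-n[p]$, which is independent of large $n$. Apply Example \ref{primitive} with $h=x(x-t)$ and $P=x^i(x-t)^j$, where $i+j\le p-2$. This gives $v_i+v_j=v_{i+j}$. Applying it with $h=P=x^p-tx$ gives $pv_1=v_p=-[p]$. So $-v_1$ is a generator, and its Artin character takes the value $1$ on each nontrivial character.

Now we argue by induction on $|G|$, with all groups tensored with $\Lambda$. By Propositions \ref{pull} and \ref{untie}, $\Omega(G)=\sum_Z\Omega_Z$. By the case just treated, $\Omega_Z^0$ is generated by an element $u_Z$ whose Artin character is $1$ on the characters nontrivial on $Z$, and $0$ on the others. Proposition \ref{central} and the induction hypothesis show that $a$ maps $\Omega_Z$ isomorphically onto the functions in $\Phi(G)$ that are constant on the characters nontrivial on $Z$. If $G$ is cyclic, this finishes the proof.

Suppose $G$ is not cyclic, so that each $H$ above is nontrivial. For $Z\subset H$, let $d_{H,Z}\in\Omega_Z$ be the element with Artin character $\mathbf 1_H$. These elements and $u_Z$ generate $\Omega_Z$. It suffices to show that $d_{H,Z}$ is independent of $Z$, and that each $u_Z$ lies in the span $D$ of all the $d_{H,Z}$. Indeed, $\Omega(G)$ then has a generating set that maps bijectively to a basis of $\Phi(G)$.

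Fix $\theta\in k\setminus\FF_p$. Let $E\cong(\ZZ/p\ZZ)^2$ be a subgroup of $G$. For $N$ prime to $p$, let $\eta_N$ be the $E$-germ given by $(x^{-N},\theta x^{-N})$. It is $Z$-dominant for every $Z\subset E$. So is the product $\rho\eta_N$, for any germ $\rho$ and large $N$. Thus $[\rho\eta_N]-[\eta_N]$ lies in $\Omega_Z$ for every $Z\subset E$. Its Artin character is that of $\rho$ modulo $E$, extended by zero. Every germ for $G/E$ lifts to $G$, so by induction these functions span $\Phi(G/E)$. Hence for $H\supset E$, the element $d_{H,Z}$ is the same for all $Z\subset E$. Any two subgroups of order $p$ of $H$ generate such an $E$, which proves the independence.

Every $Z$ lies in such an $E$. A $Z$-dominant germ of conductor $c$ is congruent to $c\,u_Z$ modulo $D$. Apply this to $\eta_1$, and also to $\eta_2$ if $p$ is odd. We find that the $u_Z$ with $Z\subset E$ have a common class $u$ modulo $D$. For a character $\lambda=(\lambda_1,\lambda_2)\in\FF_p^2$ of $E$, put
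\[
\ell_\lambda=(\lambda_1+\lambda_2\theta)x+\lambda_2t.
\]
Let $h$ be the monic polynomial of degree $p+1$ that has the root of $\ell_\lambda$ once for each line $\FF_p\lambda$. These roots are distinct for $t\ne0$. Put $b=1$ if $p$ is odd and $b=2$ if $p=2$. The functions $f(\ell_\lambda^b,h)$ define a family of $E$-covers, in which every $\lambda\ne0$ has total conductor $4p(p+1)-b$.

For $t\ne0$, the germ at the root of $\ell_\lambda$ is $(\ker\lambda)$-dominant of conductor $4p$. For $t=0$ there is one germ, and it is dominant of conductor $4p(p+1)-b$. Comparing the two fibers modulo $D$ gives $bu=0$. As $b$ is a unit of $\Lambda$, we get $u=0$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a finite $p$-group. There is a power $N$ of $p$ such that two ramification data $R$ and $R'$ have the same Artin character if and only if $NR$ and $NR'$ are stably equivalent. If $p$ is odd and $G$ is abelian, one can take $N=1$. The $\ZZ[1/p]$-module $\Omega(G)[1/p]$ is free, with a basis indexed by the conjugacy classes of nontrivial cyclic subgroups of $G$.
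\end{thm}

\begin{proof}
The assertion on abelian groups follows from Propositions \ref{omega} and \ref{abelian}.

Let $C\subset G$ be a nontrivial cyclic subgroup. By Proposition \ref{abelian}, a unique element of $\Omega(C)[1/p]$ has Artin character $V\mapsto\codim V^C$. Let $u_C$ be its image in $\Omega(G)[1/p]$. It depends only on the conjugacy class of $C$. As a class function, its Artin character is $\reg-\Ind_C^G1$.

We claim that the $u_C$ generate $\Omega(G)[1/p]$. Suppose first that $G$ is abelian. By Artin's induction theorem \cite[Theorem 5.21]{Is}, a rational-valued virtual character has the form $\sum_C n_C\Ind_C^G1$, with $C$ cyclic and $n_C\in|G|^{-1}\ZZ$. An Artin character is orthogonal to the trivial character, so in its case $\sum n_C=0$. It is therefore a combination of the $\reg-\Ind_C^G1$. The claim now follows from the injectivity in Proposition \ref{abelian}.

For general $G$ we use induction on $|G|$, which takes care of the germs with a proper inertia group. Let $\rho$ have inertia group $G$. Its last ramification group is normal, so it contains a central subgroup $Z$ of order $p$. By Proposition \ref{pull}, $[\rho]\in\Omega_Z[1/p]$. By induction, $\Omega(G/Z)[1/p]$ is generated by germs with cyclic inertia groups. By Proposition \ref{central}, $\Omega_Z[1/p]$ is generated by $\Omega_Z^0$ and the $Z$-dominant lifts of these germs. A central extension of a cyclic group is abelian, so all these generators come from abelian subgroups of $G$. This proves the claim.

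The characters $\Ind_C^G1$ of pairwise nonconjugate cyclic subgroups, including the trivial one, are linearly independent. So the $u_C$ form a basis, and $a$ is injective on $\Omega(G)[1/p]$. Thus the kernel of $a$ on $\Omega(G)$ is $p$-power torsion.

To bound its exponent, we show that $p^n\Omega(G)$ is finitely generated for some $n$. By Proposition \ref{pull}, $|G|\,\Omega(G)$ lies in the sum of the $\Omega_Z$ and the images of the $\Omega(H)$ with $H\subsetneq G$. Each $\Omega_Z$ is an extension of $\Omega(G/Z)$ by a cyclic group. So the assertion follows by induction. Hence some power $N$ of $p$ kills the kernel of $a$, and Proposition \ref{omega} completes the proof.
\end{proof}

\section{The case of elementary abelian groups}\label{sec:elem}

For these groups, a large cover can be deformed so that it already contains the branch points needed for stabilization. The last part of the proof follows the pattern of the Conway--Parker argument \cite[Appendix]{FV}. Configurations of branch points indexed by the lines of an $\FF_p$-vector space, used here and in Proposition \ref{abelian}, appear in the work of Green and Matignon on lifting \cite{GM,Ma}.

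\begin{thm}\label{unstable}
Let $p$ be odd and $G=(\ZZ/p\ZZ)^r$. There is a constant $B$ such that two $G$-covers $Y$ and $Y'$ are deformation equivalent whenever
\[
\deg Y^\sigma=\deg (Y')^{\sigma}\ge B\qquad\text{for all }\sigma\ne1.
\]
\end{thm}

\begin{proof}
By Proposition \ref{omega} we may work in the monoid $M=M(G)$.

A germ is an additive map from $G^\vee=\Hom(G,\FF_p)$ to the polynomials in $1/x$ whose exponents are all prime to $p$. The breaks are the degrees of these polynomials. Linear interpolation shows that two germs with the same Artin character have the same class in $M$.

Fix $\theta_1,\dots,\theta_r\in k$ that are linearly independent over $\FF_p$. Given a germ, choose a basis $\lambda_1,\dots,\lambda_r$ of $G^\vee$ adapted to the filtration by conductors, with conductors $c=(c_1\le\dots\le c_r)$. The germ has the same class as $\lambda_i\mapsto\theta_ix^{1-c_i}$. Here and below, $\lambda_i$ is sent to $0$ if $c_i=0$. We denote this class by $[c]$, with the basis understood. For $H\subset G$, let $e_H$ be the class of a germ with inertia group $H$ for which every nontrivial character of $H$ has conductor $p$. We need three relations.

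(i) Suppose $c=c'+pc''$ with $c'$ and $c''$ nonnegative and nondecreasing. Then $[c]=[c']+[pc'']$. Indeed, consider
\[
\lambda_i\mapsto\theta_ix^{1-c_i'}(x-t)^{-pc_i''}.
\]
A character whose last nonzero coordinate is the $i$-th has conductor at most $c_i'$ at $0$ and at most $pc_i''$ at $t$. For $t=0$ its conductor is $c_i$. Now use Remark \ref{upper}.

(ii) We have $p[c]=[pc]$. Put $\phi=x^p-tx$, and write $c_i=pn_i-j_i$ with $0\le j_i\le p-2$. No exponent of $x$ in $\phi^{j_i}$ is congruent to $-1$ modulo $p$, so $\phi^{j_i}$ has a termwise primitive $P_i$. Consider $\lambda_i\mapsto\theta_iP_i/\phi^{pn_i}$. For $t=0$ this is $\theta_ix^{1-pc_i}$. For $t\ne0$ its differential is $\theta_i\,dx/\phi^{c_i}$, and $c_i-1\ge n_i$ when $c_i\neq0$. By Lemma \ref{witt}, the conductors at each of the $p$ roots of $\phi$ are at most those of $[c]$. Use Remark \ref{upper} again.

(iii) Let $H$ have rank at least two, and let $n$ be the number of its hyperplanes $H'$. Then $(n-1)e_H=\sum_{H'}e_{H'}$. Choose an additive injection $\theta:H^\vee\to k$, and put $\ell_\lambda=\theta(\lambda)x-t\theta(\lambda)^p$. Let $h=\prod(x-t\theta(\lambda)^{p-1})$, with one factor for each line of $H^\vee$. Consider $\lambda\mapsto x(\ell_\lambda/h)^p$. For $t\ne0$, the germ at the root of $\ell_\lambda$ has class $e_{\ker\lambda}$. For $t=0$ there is one germ, and every $\lambda\ne0$ has conductor $p(n-1)$. By (i) its class is $(n-1)e_H$.

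By (i), $M$ is generated by the $e_H$ and the classes $[c]$ with $c_r<rp$. So it is finitely generated. Let $M_0$ be the submonoid generated by the $e_Z$ with $|Z|=p$. By (i)--(iii), every element of $M$ has a positive multiple in $M_0$. Hence $M=F+M_0$ for a finite set $F$, and every element of $M$ is a summand of a multiple of $e=\sum_Ze_Z$.

The class $e_Z$ contributes $|G|$ to $\deg Y^\sigma$ if $\sigma$ generates $Z$, and nothing otherwise. So if $Y$ and $Y'$ have the same Artin character, their classes can be written as
\[
b+\sum_Zm_Ze_Z\qquad\text{and}\qquad b'+\sum_Zm_Ze_Z,
\]
where $(b,b')$ belongs to a fixed finite set of pairs with $a(b)=a(b')$. By Proposition \ref{abelian}, $b$ and $b'$ agree in $\Omega(G)$. So there is an $m$ with $b+me=b'+me$ in $M$ for all these pairs. If $B$ is large enough, then every $m_Z$ is at least $m$, and the two classes are equal.
\end{proof}

\section{Existence of torsion}\label{sec:torsion}

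The invariant below is the Witt class of an equivariant intersection form, a device familiar from topological bordism.

\begin{pro}\label{quaternion}
Let $p=2$ and let $G$ be the quaternion group of order $8$. There are two germs with the same Artin character that are not stably equivalent.
\end{pro}

\begin{proof}
Let $E$ be the elliptic curve $y^2+y=x^3$ and let $V=H^1(E,\FF_3)$. Its automorphism group is $\mathrm{SL}(V)$. We identify $G$ with the Sylow $2$-subgroup, which is normal in $\mathrm{GL}(V)$. The involution $-1$ fixes only the origin, so $E\to E/G=\PP^1$ has one branch point. The number $\deg E^\sigma=\deg(1-\sigma)$ is $2$ for $\sigma$ of order four and $4$ for $\sigma=-1$. Choose $g\in\mathrm{GL}(V)$ of determinant $-1$. Let $E'$ be $E$ with the action of $G$ composed with conjugation by $g$. Then $a_E=a_{E'}$.

Fix a primitive cube root of unity in $k$. For a $G$-cover $Y$, the cup product is then a $G$-invariant symplectic form on $H^1(Y,\FF_3)$. As $V$ is absolutely irreducible and $3\nmid|G|$, the formula
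\[
\langle f(v),f'(v')\rangle=\beta(f,f')\,\langle v,v'\rangle
\]
defines a nondegenerate symmetric form $\beta$ on $\Hom_G(V,H^1(Y,\FF_3))$. Let $w(Y)$ be its class in the Witt group of $\FF_3$. It is constant in smooth families, by smooth and proper base change. We have $w(E)=\langle1\rangle$. Since $g$ multiplies the form on $V$ by $-1$, we have $w(E')=\langle-1\rangle\ne w(E)$.

Let $\Delta$ be any datum, and let $X$ be a cover with datum $\Delta$ that is unbranched at $0$ and $\infty$. View $E$ as a torsor over $k[1/u]$. Apply Lemma \ref{patch} over the $\epsilon$-line. At the branch points of $X$ use its local torsors, and at $0$ use the pullback of $E$ by $1/u\mapsto\epsilon/x$. Some patch at $\epsilon=0$ has underlying cover $X$. The nearby patches give covers $Y$ with datum $R(E)+\Delta$.

Blow up the point $x=\epsilon=0$ and normalize in the torsor. Over $k[[\epsilon,x]][1/x]$ the torsor is the pullback of $E$ by $\epsilon/x$, and this function is regular on the blow-up away from the strict transform of $x=0$. So the normalization is \'etale away from the branch sections. Along these sections it is formally constant, hence smooth over the base. We obtain a semistable degeneration of $Y$, whose special fiber consists of $E$ and $X$ joined along a free orbit.

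By the theory of vanishing cycles \cite[Exp.~XV]{SGA7}, there is a $G$-stable isotropic subspace $L\subset H^1(Y,\FF_3)$ with an equivariant isometry
\[
L^\perp/L\cong H^1(E,\FF_3)\perp H^1(X,\FF_3).
\]
Hence $w(Y)=w(E)+w(X)$. In the same way we get a cover $Y'$ with datum $R(E')+\Delta$ and $w(Y')=w(E')+w(X)$. So $Y$ and $Y'$ are not deformation equivalent, whatever $\Delta$ is.
\end{proof}

\end{document}
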